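\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\longrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mdeg}{\operatorname{\underline{deg}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\overline J}
\newcommand{\n}{\mathfrak n}
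\newcommand{\me}{\underline e}
\newcommand{\mv}{\underline v}

\begin{document}
\begin{center}
{\bf\large Complete Abel maps and spanning trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\it Abstract.} We determine, for every $d$, the nodal curves whose $d$-th Abel map
is a morphism from the Hilbert scheme to a fine compactified Jacobian. They are
those whose dual graph, with its separating edges contracted, has fractional tree
packing number greater than $d$. For $d\geq 2$ we prove that, up to a twist, an Abel
map is complete if and only if it is independent of the smoothing.

\bigskip

For an integral projective curve $X$, Altman and Kleiman \cite{AK} showed that the
$d$-th Abel map is a morphism from $\Hilb^dX$ to the compactified Jacobian.
For a reducible curve the sheaves attached to the points of $\Hilb^dX$ need not be
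stable. One therefore chooses a smoothing of $X$ and a compactified Jacobian, and
specializes the Abel map of the generic fiber. The resulting rational map may depend
on the smoothing, and it may fail to be {\it complete}, that is, defined everywhere.

Caporaso \cite{C} studied the first difficulty for maps from the smooth locus of
$X^d$ to the Picard scheme. She proved that a nodal curve has a {\it natural}
$d$-th Abel map, one independent of the smoothing, exactly when its essential
connectivity $\epsilon(X)$ exceeds $d$. She proposed natural maps as a setting in which
to attack the completion problem, and she left open which of the Abel maps of
\cite{CE} are natural.

Complete Abel maps are known in degree one \cite{CE,CCE,MRV} and for curves of
compact type \cite{CP}. Otherwise the work on completion has gone into resolving
the Abel map by blowing up: see \cite{CEP} for $d=2$, \cite{ACP} for curves with two
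components, and \cite{AP,AAP} for toric resolutions in general. As far as we know,
the curves for which no resolution is needed had not been determined.

We determine them here, and we show that the two difficulties are the same one.
Theorem~\ref{main} states that, for $d\geq 2$, an Abel map which is complete for a
single regular smoothing becomes natural after a twist. Conversely, a natural
Abel map to a fine compactified Jacobian extends to the relative Hilbert scheme
of the entire deformation space of $X$.

Theorem~\ref{trees} states that such a map exists precisely when $\sigma(X)>d$,
where $\sigma(X)$ is the tree packing invariant of Tutte and Nash-Williams. It
applies to all fine compactified Jacobians that are limits of Jacobians,
including the non-classical ones of \cite{PT,V}. The invariant $\sigma$ can be
about half of $\epsilon$. So there are many curves which have natural Abel maps in the
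sense of \cite{C}, none of which is a map to such a compactified Jacobian.
We also answer the question about the maps of \cite{CE} whenever the canonical
polarization is general. We do not treat worse singularities, and the condition
$\sigma(X)>d$ is not necessary for non-fine targets (Remark~\ref{nonfine}).

The proofs use the description of twisters in \cite{C} and Viviani's
classification of compactified Jacobians \cite{V}. The study of an Abel map at a pair of
nodes goes back to \cite{CEP}. The correction by tails in Section~\ref{build} extends
to Hilbert schemes the one introduced in \cite{CE} and used in \cite{CP}.

\section{Statement of the main results}

\subsection{Conventions}
The ground field $k$ is algebraically closed, of any characteristic. Throughout, $X$ is a
connected projective nodal curve with components $C_1,\ldots,C_\gamma$, and
$d\geq 1$. For a subcurve $Z$ we write $Z'$ for the complementary subcurve and
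$k_Z=\#(Z\cap Z')$. We call $Z$ {\it biconnected} if $Z$ and $Z'$ are nonempty and
connected. A biconnected subcurve is a {\it tail} if $k_Z=1$; we call it
{\it essential} if $k_Z\geq 2$. The {\it pieces} of $X$ are the connected components of
its normalization at the separating nodes, viewed as subcurves of $X$.

If $I$ is a torsion-free sheaf of rank one on $X$, we let $I_Z$ be $I_{|Z}$ modulo
torsion, and we set $\deg_ZI=\chi(I_Z)-\chi(\OO_Z)$.

A {\it smoothing} of $X$ is a flat projective family $f:\X\to B=\Spec k[[t]]$ with
closed fiber $X$ and smooth generic fiber $\X_K$. It is {\it regular} if $\X$ is.
In that case a divisor $T=\sum T_iC_i$ defines a {\it twister} $\OO_\X(T)_{|X}$. Its
multidegree $\mdeg T$, and its degree $(T\cdot Z)$ on a subcurve $Z$, do not depend on $f$.
We consider $T$ modulo multiples of $X$. It is a {\it sum of tails} if it is an
integral combination of tails. By \cite[3.9 and 3.10]{C}, the following are equivalent:
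$T$ is a sum of tails; the coefficients of $T$ are constant on every piece;
$\OO_\X(T)_{|X}$ is the same for all regular smoothings.

We denote by $\Y\to S$ the effective semiuniversal deformation of $X$. Thus $S$ is the
spectrum of a power series ring over $k$, and every smoothing is a pull-back of $\Y$.

\subsection{Compactified Jacobians}\label{cj}
Following \cite{V}, a {\it stability condition} $\n$ of degree $d$ assigns an integer
$\n_Z$ to every biconnected subcurve, in such a way that
\begin{equation}\label{V1}
\n_Z+\n_{Z'}=d+1-k_Z
\end{equation}
and
\begin{equation}\label{V2}
-1\leq \n_{Z\cup W}-\n_Z-\n_W-\#(Z\cap W)\leq 0
\end{equation}
whenever $Z$, $W$, $Z\cup W$ are biconnected and $Z$, $W$ have no common component.
A torsion-free sheaf of rank one and degree $d$ is {\it stable} if $\deg_ZI\geq\n_Z$ for all
biconnected $Z$. The same word is used for multidegrees of line bundles.
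We need the following results, stated in the introduction of \cite{V}; see also \cite{PT}.

\begin{enumerate}[{\bf (J1)}]
\item Stable sheaves are simple, and they form an open and proper subscheme
$\J_X=\J_X(\n)$ of the moduli space of simple sheaves. It is the closed fiber of an
open and $S$-proper subspace $\J_S$ of the relative moduli space over $S$. For every
smoothing $f$ it is the closed fiber of an open and $B$-proper subspace $\J_f$,
with generic fiber $\Pic^d\X_K$.
\item Conversely, let $\J$ be a connected, open and proper subscheme of the moduli
space of simple torsion-free sheaves of rank one and degree $d$. If the union of $\J$ and
$\Pic^d\X_K$ is proper for some smoothing, then $\J=\J_X(\n)$ for some $\n$.
\item Every multidegree of total degree $d$ differs from exactly one stable
multidegree by the multidegree of a twister.
\end{enumerate}

In this paper {\it fine compactified Jacobian} means one of the schemes $\J_X(\n)$.
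The {\it classical} ones \cite{OS,E}, which are projective, arise as follows.
A {\it polarization} is a vector $\phi\in\mathbb Q^\gamma$ with sum $d$. Put
$\phi_Z=\sum_{C_i\subset Z}\phi_i$. If $\phi_Z-k_Z/2\notin\Z$ for all biconnected $Z$,
then $\phi$ is called {\it general}, and $\n(\phi)_Z=\lceil\phi_Z-k_Z/2\rceil$ is a
stability condition.

A {\it twist} of $\n$ is a stability condition of the form $Z\mapsto\n_Z-(T\cdot Z)$. For a regular
smoothing $f$, tensoring by $\OO_\X(-T)$ identifies the two schemes $\J_f$, and it is
the identity on the generic fiber.

\subsection{Abel maps}
Fix $\n$ and a regular smoothing $f$. The Abel map of $\X_K$ is a rational map
$$\alpha_f:\X^d_B\dashrightarrow \J_f .$$
Let $\me$ be an effective multidegree of total degree $d$. By (J3) there is a
unique $T(\me)$, modulo $X$, such that
$$\rho(\me):=\me+\mdeg T(\me)$$
is stable. If $p_1,\ldots,p_d$ are smooth points of $X$ whose sum has multidegree
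$\me$, then $\alpha_f$ is defined at $(p_1,\ldots,p_d)$, with value
\begin{equation}\label{value}
\OO_X(p_1+\cdots+p_d)\otimes\OO_\X(T(\me))_{|X}.
\end{equation}

\begin{defi}
The Abel map to $\J_X(\n)$ is {\it natural} if the values (\ref{value}) are the same
for all regular smoothings. It is {\it complete} for a smoothing $f$ if the Abel map of $\X_K$
extends to a morphism $\Hilb^d(\X/B)\to\J_f$. It is {\it universally complete} if the
Abel map of the generic fiber of $\Y\to S$ extends to a morphism $\Hilb^d(\Y/S)\to\J_S$.
\end{defi}

Thus, as in \cite[4.1]{C}, the Abel map is natural if and only if every $T(\me)$ is a
sum of tails. A universally complete map is complete for all smoothings, regular
or not, and all of them induce the same morphism $\Hilb^dX\to\J_X$.

\begin{thm}\label{main}
Let $\n$ be a stability condition of degree $d$ on $X$. Consider the following
statements on the Abel map to $\J_X(\n)$.
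\begin{enumerate}[\rm(a)]
\item For some regular smoothing $f$, the map $\alpha_f$ is defined at every
$d$-tuple of distinct points of $X$.
\item It is complete for some regular smoothing.
\item It is universally complete.
\item It is natural.
\item $\n_Z\leq 0$ for every essential subcurve $Z$.
\end{enumerate}
Then {\rm (c), (d), (e)} are equivalent, and {\rm (c)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (a)}.

If $d\geq 2$ and {\rm (a)} holds, then all five statements hold for a twist of $\n$.
They hold for $\n$ itself if some effective multidegree is stable, or if
$\n=\n(\phi)$ with all $\phi_i\geq 0$.
\end{thm}

Notice that (a) holds as soon as the Abel map is regular on any one of $\X^d_B$, the
relative symmetric product and the relative Hilbert scheme.

\begin{defi}
A {\it decomposition} of $X$ is an expression $X=Z_1\cup\cdots\cup Z_m$, with $m\geq 2$,
where the $Z_i$ are nonempty connected subcurves without common components and no
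separating node of $X$ lies on two of them. Let $\delta$ be the number of nodes lying on
two of the $Z_i$. The {\it essential strength} of $X$ is
$$\sigma(X):=\inf\frac{\delta}{m-1},$$
the infimum being taken over all decompositions, with $\inf\emptyset=+\infty$.
\end{defi}

The same infimum over the decompositions with $m=2$ is the essential connectivity
$\epsilon(X)$ of \cite{C}.

\begin{thm}\label{trees}
The following are equivalent for a nodal curve $X$ and an integer $d\geq 1$.
\begin{enumerate}[\rm(i)]
\item The $d$-th Abel map to some fine compactified Jacobian is complete for some
regular smoothing.
\item The $d$-th Abel map to some fine compactified Jacobian is natural.
\item The $d$-th Abel map to some classical fine compactified Jacobian is
universally complete.
\item $\sigma(X)>d$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{proofs}.

\section{Twisters and stable multidegrees}

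For any divisor $T=\sum T_iC_i$ and any subcurve $Z$ we have
\begin{equation}\label{flux}
(T\cdot Z)=\sum_{p\in Z\cap Z'}\bigl(T_{{\rm out}(p)}-T_{{\rm in}(p)}\bigr),
\end{equation}
where $C_{{\rm in}(p)}\subset Z$ and $C_{{\rm out}(p)}\subset Z'$ are the components through $p$.

\begin{lemma}\label{comb}
\begin{enumerate}[\rm(i)]
\item If $Z$ is essential, the nodes in $Z\cap Z'$ are nonseparating, and they all
lie in the same piece of $X$.
\item If $T$ is a sum of tails and $Z\cap Z'$ contains no separating node, then
$(T\cdot Z)=0$.
\item If $T$ is not a sum of tails, there is a connected proper subcurve $W$ such that
$W\cap W'$ contains no separating node, $k_W\geq 2$, and $(T\cdot W)\leq -k_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Z\cap Z'$ contains a separating node, the connected curves $Z$ and $Z'$ are the
two tails at that node, so $k_Z=1$. Next suppose that two nodes of $Z\cap Z'$ lie on
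opposite sides of a separating node $r$. Then $Z$ and $Z'$ both have components on
either side of $r$. Being connected, both contain the two components through $r$,
which is absurd.

(ii) This follows from (\ref{flux}), because $T$ is constant on the pieces.

(iii) Let $Y$ be a piece on which $T$ is not constant. Consider the union of those
components of $Y$ where the coefficient of $T$ is largest, and let $W_0$ be a connected
component of it. Let $W$ be the union of $W_0$ and of the connected components of $Y'$
attached to $W_0$. The set $W\cap W'$ is nonempty and consists of nodes of $Y$,
which are nonseparating. Hence $k_W\geq 2$. Every summand of (\ref{flux}) is at most $-1$.
\end{proof}

\begin{lemma}\label{range}
Let $W$ be a connected proper subcurve. The degrees on $W$ of two stable multidegrees
differ by at most $k_W-1$. If $\n=\n(\phi)$, these degrees are at least $\phi_W-k_W/2$.
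\end{lemma}

\begin{proof}
The connected components $W_j$ of $W'$ are biconnected, and $\sum k_{W_j}=k_W$.
By (\ref{V1}), the degree on $W_j$ of a stable multidegree lies between $\n_{W_j}$ and
$\n_{W_j}+k_{W_j}-1$. If $\n=\n(\phi)$, the latter number is at most $\phi_{W_j}+k_{W_j}/2$.
Both claims follow by summing over $j$.
\end{proof}

\section{Complete Abel maps are natural}

In this section $d\geq 2$, and $f$ is a regular smoothing for which $\alpha_f$ is defined
at all $d$-tuples of distinct points of $X$. We write $\mv_a$ for the multidegree of a
smooth point of $C_a$.

\begin{lemma}\label{square}
Let $p\in C_a\cap C_b$ and $q\in C_i\cap C_j$ be distinct nodes, with $a\neq b$ and
$i\neq j$. For every effective $\me$ of total degree $d-2$ we have, modulo $X$,
$$T(\me+\mv_a+\mv_i)+T(\me+\mv_b+\mv_j)=T(\me+\mv_a+\mv_j)+T(\me+\mv_b+\mv_i).$$
\end{lemma}

\begin{proof}
Choose distinct smooth points $p_3,\ldots,p_d$ whose sum has multidegree $\me$, and put
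$\xi=(p,q,p_3,\ldots,p_d)$. For $1\leq h\leq\gamma$, choose a section $s_h$ of $f$
through a smooth point of $C_h$ other than $p_3,\ldots,p_d$. Let $U\subset\X^d_B$ be a
neighborhood of $\xi$ on which $\alpha_f$ is defined. We shrink it so that the universal
divisor $E\subset U\times_B\X$, the sum of the $d$ tautological sections, misses all
the $U\times_B s_h$.

Since $f$ has a section, $\J_f$ carries a universal sheaf. Let $\I$ be its pull-back to
$U\times_B\X$. It is invertible along $U\times_B s_h$, and so it restricts there to a line
bundle $L_h$ on $U$. Over $U_K$, the sheaf $\I$ is the tensor product of $\OO(E)$ and a line
bundle from $U_K$. The canonical section of $\OO(E)$ therefore trivializes
$L_h\otimes L_1^{-1}$ over $U_K$. This trivialization does not depend on the chosen
isomorphism, since two such isomorphisms differ by a unit on $U_K$. As a rational section of
$L_h\otimes L_1^{-1}$, it defines a {\it Cartier} divisor $\Delta_h$ on $U$, supported on
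the closed fiber.

Consider a component of the closed fiber whose general point has multidegree $\me'$.
Near that general point, $\I$ is the tensor product of $\OO(E+T(\me'))$ and a line bundle
from $U$. Hence the multiplicity of the component in $\Delta_h$ is
$T(\me')_h-T(\me')_1$.

The completed local ring of $U$ at $\xi$ is
$$k[[x,y,x',y',z_3,\ldots,z_d]]/(xy-x'y'),\qquad t=xy .$$
The closed fiber has four branches at $\xi$, with ideals $(x,x')$, $(x,y')$, $(y,x')$, $(y,y')$.
They correspond to the four multidegrees in the statement, and we claim that the multiplicities
of a Cartier divisor supported on them satisfy
$$m_{xx'}+m_{yy'}=m_{xy'}+m_{yx'}.$$
This relation holds for the divisors of $x$, $y$ and $x'$. Subtracting multiples of these, we may
assume that only $m_{yy'}$ can be nonzero. The branch $(y,y')$ meets the branch $(x,x')$
in a locus of codimension two in the latter, so no nonzero multiple of it is Cartier.
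This proves the claim. Applying it to every $\Delta_h$ gives the lemma.
\end{proof}

\begin{prop}\label{rigid}
The divisors $T(\me)$ are all congruent modulo sums of tails.
\end{prop}

\begin{proof}
Let $p\in C_a\cap C_b$ be a node, with $a\neq b$. For effective $\me$ of total degree
$d-1$ put
$$\tau(\me)=T(\me+\mv_b)-T(\me+\mv_a).$$
Any two effective multidegrees of the same total degree are joined by a sequence of
moves, each taking one point across one node. So it suffices to show that
$\tau(\me)$ is a sum of tails.

If $p$ is separating, let $Q$ be the tail at $p$ containing $C_b$. Then
$\mdeg Q=\mv_a-\mv_b$, and (J3) gives $\tau(\me)=Q$.

Assume now that $p$ is nonseparating. By Lemma~\ref{square}, $\tau(\me)$ does not change when a
point of $\me$ is moved across a node other than $p$. The dual graph stays connected
when the edge $p$ is removed, so $\tau=\tau(\me)$ does not depend on $\me$.
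We may therefore take two points across $p$, one after the other, with the same effect each time.
For any effective $\me_0$ of total degree $d-2$ we get
$$\rho(\me_0+2\mv_b)-\rho(\me_0+2\mv_a)=2\,(\mv_b-\mv_a+\mdeg\tau).$$
Suppose that $\tau$ is not a sum of tails, and let $W$ be given by Lemma~\ref{comb}(iii).
The degree on $W$ of the right hand side is at most $2(1-k_W)$. By Lemma~\ref{range},
that of the left hand side is at least $1-k_W$. As $k_W\geq 2$, this is a contradiction.
\end{proof}

\section{Abel maps on the Hilbert scheme}\label{build}

The purpose of this section is to prove the following.

\begin{prop}\label{construct}
If $\n_Z\leq 0$ for every essential $Z$, the Abel map to $\J_X(\n)$ is universally
complete.
\end{prop}

Without separating nodes, the map will be $D\mapsto I_D^*$, where $I_D^*$ is the dual of the
ideal sheaf of $D$. Most of the work goes into correcting this sheaf at the separating nodes.

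\subsection{The universal subscheme}
Put $H=\Hilb^d(\Y/S)$ and $P=H\times_S\Y$, and let $\D\subset P$ be the universal subscheme.
The curves in our family have planar singularities. Hence $H\to S$ is flat and projective, its
fibers are reduced local complete intersections, and the subschemes supported at smooth
points are dense in each fiber (see \cite{AIK} and \cite[Section 2]{MRV}).
The morphisms $H\to S$ and $P\to H$ are thus flat, with reduced Cohen--Macaulay fibers
and smooth generic fiber. It follows that $H$ and $P$ are normal, and we may work with Weil divisors
and their reflexive sheaves.

The fibers of $\Y\to S$ are Gorenstein, so $\mathcal Ext^1(I_D,\OO)=0$ on each of them.
Therefore $\OO_P(\D)=\mathcal Hom(I_\D,\OO_P)$ is flat over $H$, and its fiber at $D$ is the
torsion-free sheaf $I_D^*$ (see \cite[Section 1]{AK}).

\subsection{Tails}
Let $r$ be a separating node, with tails $Q$ and $Q'$. \'Etale locally at $r$ the family $\Y$ has an
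equation $xy=t_r$, with $t_r\in\OO(S)$. The tails extend to Cartier divisors $\Q$ and
$\Q'$ on $\Y$ with $\Q+\Q'=\dv(t_r)$, defined near $r$ by $x=0$ and $y=0$ respectively.
The line bundle $\OO(\Q)_{|X}$ has multidegree $\mdeg Q$. We use the same letters
for the pull-backs of divisors to $P$.

Let $N_Q$ be the norm of $\Q$, that is, the effective Cartier divisor on $H$ defined by the
determinant of $\OO_\D\to\OO_\D(\Q)$, viewed as a map of vector bundles of rank $d$. Then
$N_Q+N_{Q'}=d\cdot\dv(t_r)$. Define an effective Weil divisor $T_Q$ on $P$ by
$$T_Q=N_Q\ \text{ on } P\smallsetminus\Q',\qquad T_Q=0\ \text{ on } P\smallsetminus\Q .$$
The two rules agree on the overlap, and $\Q\cap\Q'$ has codimension two. So $T_Q$ is
well defined, it is supported on $\Q$, and it is Cartier away from $\Q\cap\Q'$.
Checking on the two open sets, we find
\begin{equation}\label{switch}
T_Q-T_{Q'}=N_Q-d\,\Q'.
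\end{equation}

\begin{lemma}\label{cartier}
For every $D\in\Hilb^dX$, the divisor $\D+T_Q$ is Cartier at $(D,r)$.
\end{lemma}

\begin{proof}
Let $A$ be the henselization of $\OO_{H,D}$. Over $A$ we have $\D=\D_1\amalg\D_2$,
where the closed fiber of $\D_1$ is supported at $r$ and that of $\D_2$ misses $r$.
We may work on $M=\Spec A[x,y]/(xy-t_r)$, which contains $\D_1$ as a closed subscheme.
Let $m$ be the degree of $\D_1$ over $A$. Let $\mathbf x$ and $\mathbf y$ be the commuting
endomorphisms of the free $A$-module $\OO_{\D_1}$ given by $x$ and $y$, so that
$\mathbf x\mathbf y=t_r$.

Near a point of $\D_2$, the divisor $\Q$ is either zero or $\dv(t_r)$. Hence $N_Q$ is
the divisor of $t_r^{\,l}\det\mathbf x$ for some $l\geq 0$. We claim that on $M$
$$\D_1+T_Q=\dv\bigl(x^l\det(x-\mathbf x)\bigr).$$
It is enough to compare the two sides at the points of codimension one.

The generic fiber of $M\to\Spec A$ is the punctured $x$-line. On it the ideal of $\D_1$ is
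generated by the characteristic polynomial $\det(x-\mathbf x)$, so the two sides agree.

Any other point of codimension one is a generic point of the fiber over a prime of
height one of $A$. If $x\neq 0$ there, then $x$ is transcendental over the residue field of that
prime. So the monic polynomial $\det(x-\mathbf x)$ is a unit, and both sides have multiplicity zero.
If $x=0$ there, the point lies on $\Q\smallsetminus\Q'$, and $y$ and $\det(\mathbf y-y)$ are units for the
same reason. From $y(x-\mathbf x)=\mathbf x(\mathbf y-y)$ we get
$$y^m\det(x-\mathbf x)=\det\mathbf x\cdot\det(\mathbf y-y).$$
Since $x=t_r/y$, the function $x^l\det(x-\mathbf x)$ has the same order as
$t_r^{\,l}\det\mathbf x$. This is the multiplicity of $T_Q$.
\end{proof}

For a piece $Y$ of $X$, put
$$\F^Y=\OO_P\Bigl(\D+\sum_{Q\not\supset Y}T_Q\Bigr),$$
where $Q$ ranges over the tails not containing $Y$. There is one such tail for each separating node.
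By Lemma~\ref{cartier}, $\F^Y$ is invertible at $(D,r)$ for every separating node $r$.
Near all other points over $X$ it is the tensor product of $\OO_P(\D)$ and a line bundle.
As $P$ is proper over the local scheme $S$, the sheaf $\F^Y$ is flat over $H$, with torsion-free fibers
of rank one. Let $\F^Y_D$ be its fiber at $D\in\Hilb^dX$.

\begin{lemma}\label{degrees}
The sheaf $\F^Y_D$ has degree $d$. It has degree $0$ on every tail not containing $Y$, and
nonnegative degree on every subcurve of $Y$.
\end{lemma}

\begin{proof}
Since $\F^Y$ is invertible at the separating nodes, its restriction to a tail is a flat
family of torsion-free sheaves on $\Hilb^dX$. So the degrees on $X$ and on the tails are locally
constant, and we may compute them when $D$ is supported at smooth points.
Let $d_Q$ be the length of $D\cap Q$. Near such a $D$ we have $N_Q=d_Q\dv(t_r)$, and so
$T_Q=d_Q\Q$. Therefore $\F^Y_D$ has multidegree $\mdeg D+\sum_{Q\not\supset Y}d_Q\mdeg Q$.
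Its total degree is $d$, and by (\ref{flux}) its degree on a tail $Q\not\supset Y$ is $d_Q-d_Q=0$.

Now let $D$ be arbitrary. The effective divisor defining $\F^Y$ does not contain the generic points of
$\{D\}\times Y$. For every subcurve $Z\subset Y$ its canonical section thus gives an injection
$\OO_Z\to(\F^Y_D)_Z$ with cokernel of finite length. Hence $\deg_Z\F^Y_D\geq 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{construct}]
Fix a piece $Y_0$ and put
$$\F=\F^{Y_0}\otimes\OO\Bigl(-\sum_{Q\not\supset Y_0}\n_Q\,\Q\Bigr).$$
Over the generic point of $S$ this is $\OO(\D)$. We show that $\F_D$ is stable for all $D\in\Hilb^dX$.

If $Q$ is a tail not containing $Y_0$, then $\deg_Q\F_D=\n_Q$ by Lemma~\ref{degrees}.
As $\F_D$ is invertible at $Q\cap Q'$, (\ref{V1}) gives $\deg_{Q'}\F_D=d-\n_Q=\n_{Q'}$.

Let $Z$ be essential, and let $Y$ be the piece containing $Z\cap Z'$ (Lemma~\ref{comb}(i)).
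By (\ref{switch}), the sheaves $\F_D$ and $\F^Y_D$ differ by a line bundle whose multidegree is that
of a sum of tails. By Lemma~\ref{comb}(ii), they have the same degree on $Z$.
The curve $Z$ is the union of a subcurve $Z_0\subset Y$ and of some tails not containing $Y$,
attached to $Z_0$ at separating nodes. Degrees are additive across these nodes, so
$$\deg_Z\F_D=\deg_Z\F^Y_D=\deg_{Z_0}\F^Y_D\geq 0\geq\n_Z .$$

Thus $\F_D$ is stable. Since $H$ is proper over $S$, every open subset of $H$ containing
$\Hilb^dX$ is the whole of $H$. By (J1), the sheaf $\F$ defines a morphism $H\to\J_S$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (c)$\Rightarrow$(b) and (c)$\Rightarrow$(d) follow by base change.
The locus of distinct points in $\X^d_B$ maps to the Hilbert scheme, so (b)$\Rightarrow$(a).
Proposition~\ref{construct} is (e)$\Rightarrow$(c).

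Assume (d), so that every $T(\me)$ is a sum of tails. Given an essential $Z$, choose
$\me$ supported on $Z'$. By Lemma~\ref{comb}(i) and (ii), the stable multidegree $\rho(\me)$ has degree
$0$ on $Z$. Hence $\n_Z\leq 0$, which is (e).

Finally let $d\geq 2$ and assume (a). Fix an effective multidegree $\me_0$ of total degree $d$,
and put $T_0=T(\me_0)$. For the twist $Z\mapsto\n_Z-(T_0\cdot Z)$, the divisors $T(\me)$ are replaced
by $T(\me)-T_0$. These are sums of tails by Proposition~\ref{rigid}, so the twist satisfies (d).
If $T_0$ is a sum of tails, $\n$ itself satisfies (d).

If some effective multidegree is stable, we take it as $\me_0$, and then $T_0=0$.
If $\n=\n(\phi)$ with all $\phi_i\geq 0$, suppose that $T_0$ is not a sum of tails. Take $W$ as in
Lemma~\ref{comb}(iii), and take $\me$ supported on $W'$. Then $\rho(\me)$ has degree
$(T_0\cdot W)\leq -k_W$ on $W$. By Lemma~\ref{range} this degree is at least $-k_W/2$, a contradiction.
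\end{proof}

It remains to decide when a stability condition satisfying (e) exists. We use two
classical facts on graphs.

The first is the theorem of Tutte \cite{T} and Nash-Williams \cite{NW}. A multigraph has $a$
edge-disjoint spanning trees if and only if, for every partition of its vertices into
$m$ nonempty sets, at least $a(m-1)$ edges join different sets.

The second is the existence of $st$-numberings \cite{LEC}. The vertices of a $2$-connected graph
can be ordered so that every initial segment and every final segment spans a connected subgraph.

\begin{prop}\label{necessary}
If some stability condition $\n$ of degree $d$ satisfies {\rm (e)}, then $\sigma(X)>d$.
\end{prop}

\begin{proof}
Let $X=Z_1\cup\cdots\cup Z_m$ be a decomposition. Let $G$ be the connected graph whose vertices are the
$Z_i$ and whose edges are the $\delta$ nodes joining them. We must prove that $\delta>d(m-1)$.
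Each block of $G$ is the graph of a coarser decomposition, obtained by contracting the other blocks.
Both $\delta$ and $m-1$ are sums over the blocks. So we may assume that $m=2$ or that $G$ is
$2$-connected.

Then every $Z_i$ is biconnected, and we can number the $Z_i$ so that $U_j=Z_1\cup\cdots\cup Z_j$ is
biconnected for $1\leq j\leq m-1$. None of the $\delta$ nodes is separating, so all these subcurves
and their complements are essential. By (\ref{V1}) and (e),
$$\n_{Z_i}=d+1-k_{Z_i}-\n_{Z_i'}\geq d+1-k_{Z_i}.$$
Apply (\ref{V2}) to the pairs $U_j,Z_{j+1}$ for $1\leq j\leq m-2$, and add the inequalities.
Using $\sum_{i<m}k_{Z_i}=2\delta-k_{Z_m}$, we obtain
\begin{align*}
0\geq\n_{U_{m-1}}&\geq\sum_{i<m}\n_{Z_i}+(\delta-k_{Z_m})-(m-2)\\
&\geq(m-1)(d+1)-(2\delta-k_{Z_m})+(\delta-k_{Z_m})-(m-2)\\
&=d(m-1)+1-\delta .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{sufficient}
If $\sigma(X)>d$, there is a general polarization $\phi$ of degree $d$ such that $\n(\phi)$
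satisfies {\rm (e)}.
\end{prop}

\begin{proof}
If $\sigma(X)=+\infty$ there is no essential subcurve, and any general $\phi$ will do.
Otherwise write $\sigma(X)=a/b$ with $a,b$ positive integers. Let $G$ be the dual graph of $X$ with its
separating edges contracted. Its partitions into at least two connected sets are the decompositions of $X$.
Splitting a set into its connected components increases $m$ and leaves $\delta$ unchanged. Hence
$b\delta\geq a(m-1)$ for every partition of the vertices of $G$.

Replace each edge of $G$ by $b$ parallel edges and apply the theorem of Tutte and Nash-Williams.
We get spanning trees $\Gamma_1,\ldots,\Gamma_a$ of $G$ such that each edge lies in at most $b$ of them.
For a vertex $v$ of $G$ put
\begin{equation}\label{polar}
\psi(v)=\frac da\sum_{j=1}^a\Bigl(1-\frac{\operatorname{val}_{\Gamma_j}(v)}2\Bigr).
\end{equation}
For each tree the terms in parentheses add up to $1$, so $\psi$ has total degree $d$.

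Let $V$ be a nonempty proper set of vertices, and let $k_V$ be the number of edges of $G$ leaving it.
Suppose that $\Gamma_j$ has $k_j$ edges leaving $V$, and that the forest it induces on $V$ has $c_j$
components. Each of these components meets one of the $k_j$ edges, so $c_j\leq k_j$. Therefore
$$\sum_{v\in V}\psi(v)=\frac da\sum_j\Bigl(c_j-\frac{k_j}2\Bigr)\leq\frac da\sum_j\frac{k_j}2
\leq\frac{d}{\sigma(X)}\cdot\frac{k_V}2<\frac{k_V}2 .$$
Choose a polarization $\phi$ on $X$ whose sum over the components contracted to $v$ is $\psi(v)$, for every $v$.
By Lemma~\ref{comb}(i), an essential subcurve $Z$ is the preimage of a set $V$ with $k_V=k_Z$.
Hence $\phi_Z<k_Z/2$. These strict inequalities persist after a small perturbation making $\phi$ general,
and they give $\n(\phi)_Z\leq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
Propositions~\ref{sufficient} and \ref{construct} give (iv)$\Rightarrow$(iii), and (iii) implies (i) and (ii).
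Theorem~\ref{main} and Proposition~\ref{necessary} give (ii)$\Rightarrow$(iv) and, for $d\geq 2$,
(i)$\Rightarrow$(iv). For $d=1$ condition (iv) always holds: the graph of a decomposition is connected
and has no separating edge, so $\delta\geq m$.
\end{proof}

\section{Abel maps of stable curves, and examples}

Let $X$ be stable of genus $g\geq 2$, and put $w_Z=\deg_Z\omega_X$. The {\it canonical polarization} of
degree $d$ is given by $\phi_Z=d\,w_Z/(2g-2)$. It is general for every such $X$ when
$\gcd(d-g+1,2g-2)=1$. When it is general, $\J_X(\n(\phi))$ is Caporaso's compactified Picard
scheme (see \cite{P}), and our Abel map is the one defined in \cite{CE}.
Since all $\phi_i$ are nonnegative, Theorem~\ref{main} gives the following answer to the question
in \cite[5.3]{C}.

\begin{cor}
Assume that the canonical polarization of degree $d$ on the stable curve $X$ is general.
The $d$-th Abel map of \cite{CE} is natural if and only if
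$$d\,w_Z\leq(g-1)\,k_Z\quad\text{for every essential subcurve }Z .$$
In that case it is universally complete. Otherwise, if $d\geq 2$, it is complete for no
regular smoothing.
\end{cor}

Abel's theorem holds for complete maps in its classical form.

\begin{cor}
Assume that $X$ has no separating nodes and that $\n$ satisfies {\rm (e)}. Then the Abel map
$\Hilb^dX\to\J_X(\n)$ is $D\mapsto I_D^*$, and the points of its fiber through $D$ correspond
bijectively to those of $\mathbb P(H^0(X,I_D^*))$.
\end{cor}

\begin{proof}
The first claim follows from the construction in Section~\ref{build}. Put $I=I_D^*$.
This sheaf is simple and reflexive, so by duality the points of the fiber are the injections
$\OO_X\to I$, up to scalars. We show that every nonzero section is an injection.
If not, its support is a proper subcurve $Z$, and $\OO_Z$ injects into the kernel of $I\to I_{Z'}$ with
cokernel of finite length. Comparing Euler characteristics gives $k_Z\leq d-\deg_{Z'}I$, and this is at most
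$d$ by Lemma~\ref{degrees}. But $k_Z\geq\epsilon(X)\geq\sigma(X)>d$.
\end{proof}

We now compare Theorem~\ref{trees} with the criterion $\epsilon(X)>d$ of \cite{C}.
In any decomposition $2\delta=\sum k_{Z_i}\geq m\,\epsilon(X)$. So, when these invariants are finite,
$$\frac{\epsilon(X)}2<\sigma(X)\leq\epsilon(X).$$
In particular, a complete $d$-th Abel map exists whenever $\epsilon(X)\geq 2d$. The next example shows that this
bound is sharp.

\begin{example}\label{complete}
Let $d\geq 2$, and let the dual graph of $X$ be the complete graph on $2d$ vertices.
Then $\epsilon(X)=2d-1$ and $\sigma(X)=d$. By \cite[1.5]{C}, $X$ has natural Abel maps of every degree up to
$2d-2$. Yet in degrees $d$ and higher, no Abel map to a fine compactified Jacobian is natural, and none is
complete for a regular smoothing.
\end{example}

\begin{example}
Let $X$ be a stable curve of genus $g\geq 3$ with $3g-3$ nodes, none of them separating.
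The decomposition into its $2g-2$ components gives $\sigma(X)\leq(3g-3)/(2g-3)\leq 2$.
So every Abel map of degree at least $2$, for every regular smoothing of $X$ and every fine compactified
Jacobian, requires a blow-up.
\end{example}

\begin{remark}\label{nonfine}
Fineness cannot be dropped from Theorem~\ref{trees}. Suppose that $X$ has no separating nodes and that
$\sigma(X)=d$, as in Example~\ref{complete}. Formula (\ref{polar}) gives a polarization $\phi$
with $\phi_Z\leq k_Z/2$ for all proper subcurves $Z$. Then $\deg_ZI_D^*\geq 0\geq\phi_Z-k_Z/2$, so every $I_D^*$ is
$\phi$-semistable. Hence $D\mapsto I_D^*$ is a morphism from $\Hilb^dX$ to the coarse moduli space of
$\phi$-semistable sheaves \cite{OS}.
\end{remark}

\begin{thebibliography}{CCE}

\bibitem[AAP]{AAP} A. Abreu, S. Andria, M. Pacini, {\it Abel maps for nodal curves via tropical geometry},
arXiv:2011.02003.

\bibitem[ACP]{ACP} A. Abreu, J. Coelho, M. Pacini, {\it On the geometry of Abel maps for nodal curves},
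arXiv:1303.6491.

\bibitem[AP]{AP} A. Abreu, M. Pacini, {\it The resolution of the universal Abel map via tropical geometry
and applications}, arXiv:1903.08569.

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, {\it Irreducibility of the compactified Jacobian},
in: Real and complex singularities (Oslo 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[AK]{AK} A. Altman, S. Kleiman, {\it Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem[C]{C} L. Caporaso, {\it Naturality of Abel maps}, arXiv:math/0611477.

\bibitem[CCE]{CCE} L. Caporaso, J. Coelho, E. Esteves, {\it Abel maps of Gorenstein curves}, arXiv:0712.1457.

\bibitem[CE]{CE} L. Caporaso, E. Esteves, {\it On Abel maps of stable curves}, arXiv:math/0603476.

\bibitem[CEP]{CEP} J. Coelho, E. Esteves, M. Pacini, {\it Degree-2 Abel maps for nodal curves}, arXiv:1212.1123.

\bibitem[CP]{CP} J. Coelho, M. Pacini, {\it Abel maps for curves of compact type}, arXiv:0904.0039.

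\bibitem[E]{E} E. Esteves, {\it Compactifying the relative Jacobian over families of reduced curves},
Trans. Amer. Math. Soc. 353 (2001), 3045--3095.

\bibitem[LEC]{LEC} A. Lempel, S. Even, I. Cederbaum, {\it An algorithm for planarity testing of graphs},
in: Theory of graphs (Rome 1966), Gordon and Breach, 1967, 215--232.

\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta, F. Viviani, {\it Fine compactified Jacobians of reduced curves},
arXiv:1406.2299.

\bibitem[NW]{NW} C. St. J. A. Nash-Williams, {\it Edge-disjoint spanning trees of finite graphs},
J. London Math. Soc. 36 (1961), 445--450.

\bibitem[OS]{OS} T. Oda, C. S. Seshadri, {\it Compactifications of the generalized Jacobian variety},
Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem[PT]{PT} N. Pagani, O. Tommasi, {\it Stability conditions for line bundles on nodal curves},
Forum Math. Sigma 12 (2024).

\bibitem[P]{P} R. Pandharipande, {\it A compactification over $\overline M_g$ of the universal moduli space of
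slope-semistable vector bundles}, J. Amer. Math. Soc. 9 (1996), 425--471.

\bibitem[T]{T} W. T. Tutte, {\it On the problem of decomposing a graph into $n$ connected factors},
J. London Math. Soc. 36 (1961), 221--230.

\bibitem[V]{V} F. Viviani, {\it On the classification of fine compactified Jacobians of nodal curves},
arXiv:2310.20317.

\end{thebibliography}
\end{document}
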